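# Lattices of small covolume in $\mathrm{SL}_n(\mathbb R)$: the gap above $\mathrm{SL}_n(\mathbb Z)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Thilmany, $\mathrm{SL}_n(\mathbb Z)$ has the smallest covolume among the lattices of $\mathrm{SL}_n(\mathbb R)$, $n\ge3$. We measure exactly how isolated this minimum is. For every $n\geq 3$ we find the optimal covolume bounds that force a lattice to be conjugate to $\mathrm{SL}_n(\mathbb Z)$, conjugate into it, or commensurable with it, and we list the lattices at each bound. In particular, the second smallest covolume is $16/3$, $8$ or $2^n-1$ times the smallest, according as $n=3$, $n=4$ or $n\ge5$. The three bounds extend to all products of such groups.

## 1. Introduction

### 1.1. A brief history

Siegel [Si] found the lattice of least covolume in $\mathrm{SL}_2(\mathbb R)$, the $(2,3,7)$-triangle group. Lubotzky [Lu] solved the problem for $\mathrm{SL}_2(\mathbb F_q((t^{-1})))$ and asked whether such lattices are typically uniform in semisimple groups. Prasad's volume formula [Pr] and the work of Borel and Prasad [BP] made many other groups accessible; see for instance [SG, BE, ES].

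The starting point of this paper is the theorem of Thilmany [Th]: for $n\ge 3$, the unique lattice of minimal covolume in $\mathrm{SL}_n(\mathbb R)$ is $\mathrm{SL}_n(\mathbb Z)$, up to automorphism. Džambić, Holm and Köhl [DHK] have since proved the analogue for $\mathrm{Sp}_{2n}(\mathbb Z)$. For products, Džambić [Dž] studied the irreducible lattices of $\mathrm{PSL}_2(\mathbb R)^a$.

The estimates of [Th] identify the minimum, but not the next value. We show that $\mathrm{SL}_n(\mathbb Z)$ accounts for every lattice up to a covolume that is larger by a factor exponential in $n^2$, and we find the exact point where this ends.

### 1.2. Outline

For a lattice $\Gamma$ in $\prod_i\mathrm{SL}_{n_i}(\mathbb R)$, let $\rho(\Gamma)$ be its covolume divided by that of $\prod_i\mathrm{SL}_{n_i}(\mathbb Z)$. Put
$$k_0=\mathbb Q(\sqrt5),\qquad \varphi=\tfrac{1+\sqrt5}2,\qquad l_0=\mathbb Q\Big(\sqrt{3+2\sqrt5}\Big).$$
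Let $\chi$ be the quadratic character modulo $5$, and let $p$ be the least prime factor of $n$. Set
$$(\tilde n,s)=\Big(1,\tfrac{(n-1)(n+2)}2\Big)\ \text{ for $n$ odd},\qquad(\tilde n,s)=\Big(2,\tfrac{(n-2)(n+1)}2\Big)\ \text{ for $n$ even}.$$
We define three constants. For $n=3,4$,
$$\gamma_3=\alpha_3=\beta_3=\frac{16}3,\qquad \gamma_4=8,\qquad \alpha_4=\beta_4=\frac{5^{3/2}\,11^{5/2}\,L_{l_0/k_0}(3)}{8\pi^3\zeta(3)}\approx14.7 .$$
For $n\ge5$,
$$\gamma_n=2^n-1,\qquad \alpha_n=\frac1p\cdot\frac{\prod_{i=1}^n(2^i-1)}{\prod_{i=1}^{n/p}(2^i-1)^p},\qquad \beta_n=\frac{\tilde n}{n}\,5^{s/2}\prod_{\substack{3\le i\le n\\ i\text{ odd}}}\frac{L(i,\chi)}{\zeta(i)} .$$
Thus $\alpha_n\ge2^{n^2/4-1}$ and $\beta_n=5^{n^2/4+O(n)}$. The following lattices will attain these values.

- $\Gamma_0(2)\subset \mathrm{SL}_n(\mathbb Z)$ is the stabilizer of a line in $\mathbb F_2^n$.
- $\Gamma_A\subset\mathrm{SL}_4(\mathbb Z)$ is the preimage of $A_7\subset A_8\cong\mathrm{SL}_4(\mathbb F_2)$.
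- $\Gamma_F$ is the normalizer of the group of matrices in $\mathrm{SL}_n(\mathbb Z)$ that are block upper triangular modulo $2$, with $p$ blocks of equal size.
- $\Gamma_D\subset \mathrm{SL}_3(\mathbb R)$ is the normalizer of the norm-one group of a maximal order in a division algebra of degree $3$ over $\mathbb Q$, ramified exactly at $2$ and $3$.
- $\Gamma_U$ and $\Gamma_C$ are the unitary lattices of section 5, attached to $k_0/\mathbb Q$ and $l_0/k_0$ respectively.

Among these, exactly $\Gamma_D$ and $\Gamma_C$ are uniform.

**Theorem 1.** *Let $n\ge3$ and let $\Gamma$ be a lattice in $\mathrm{SL}_n(\mathbb R)$.*

1. *If $\rho(\Gamma)<\gamma_n$, then $\Gamma$ is conjugate to $\mathrm{SL}_n(\mathbb Z)$.*
2. *If $\rho(\Gamma)<\alpha_n$, then $\Gamma$ is conjugate to a subgroup of $\mathrm{SL}_n(\mathbb Z)$.*
3. *If $\rho(\Gamma)<\beta_n$, then $\Gamma$ is commensurable with a conjugate of $\mathrm{SL}_n(\mathbb Z)$.*

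*All three bounds are optimal. Up to automorphism, the lattices that attain a bound and violate its conclusion are exactly the following.*

| | (1) | (2) | (3) |
|---|---|---|---|
| $n=3$ | $\Gamma_D$ | $\Gamma_D$ | $\Gamma_D$ |
| $n=4$ | $\Gamma_A$ | $\Gamma_C$ | $\Gamma_C$ |
| $n\ge5$ | $\Gamma_0(2)$ | $\Gamma_F$ | $\Gamma_U$ (one lattice for $n$ even, two for $n$ odd) |

For products we also need
$$\delta_n=\frac1n\,5^{(n^2-1)/2}\prod_{i=2}^n\frac{L(i,\chi)}{\zeta(i)}.$$

**Theorem 2.**

1. *Let $n\ge3$ and $a\ge2$. Every irreducible lattice $\Gamma$ in $\mathrm{SL}_n(\mathbb R)^a$ satisfies $\rho(\Gamma)\ge\delta_n$. Equality holds exactly when $a=2$ and $\Gamma$ is, up to automorphism, the normalizer of $\mathrm{SL}_n(\mathbb Z[\varphi])$.*
2. *In any product $\prod_i\mathrm{SL}_{n_i}(\mathbb R)$ with all $n_i\ge3$, statements (1)–(3) of Theorem 1 hold for $\prod_i\mathrm{SL}_{n_i}(\mathbb Z)$, with the optimal bounds $\min_i\gamma_{n_i}$, $\min_i\alpha_{n_i}$ and $\min_i\beta_{n_i}$. In particular, $\prod_i\mathrm{SL}_{n_i}(\mathbb Z)$ is, up to conjugacy, the unique lattice of minimal covolume.*

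For $a\ge3$ we do not identify the smallest irreducible lattice.

The framework is that of [Th]. A maximal lattice normalizes a principal arithmetic group, whose covolume is given by Prasad's formula, and the index is controlled as in [Ro, BP, MS]. Sharp bounds require the exact index in the extremal cases, so section 4 makes it explicit. Section 5 computes the minimum in two unitary families. Sections 6–8 show that every other form is larger and settle the inner forms over $\mathbb Q$. Section 9 treats products.

The use of Hilbert class fields in the appendix is taken from [Th]. The field $l_0$ also gives the smallest compact arithmetic hyperbolic orbifolds found in [BE]. The main theorem of [Th] is not used.

### 1.3. Notation and preliminaries

We use strong approximation, the Hasse principle and Bruhat–Tits theory freely; see [PR, Ti].

- For a number field $F$, we write $D_F$, $h_F$ and $U_F$ for its absolute discriminant, class number and unit group. The residue field at a finite place $v$ has $q_v$ elements.
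- $V_n=\prod_{i=1}^{n-1}i!/(2\pi)^{i+1}$ and $Z_n=\prod_{i=2}^n\zeta(i)$.
- $\psi_j(q)=\prod_{i=1}^j(1-q^{-i})$. We have $\psi_\infty(2)>0.288$ and $\psi_\infty(3)>0.56$.
- The automorphism group of $\mathrm{SL}_n(\mathbb R)$ is generated by inner automorphisms, conjugation by $\mathrm{diag}(-1,1,\dots,1)$, and $g\mapsto{}^tg^{-1}$. Hence every automorphic image of $\mathrm{SL}_n(\mathbb Z)$ is conjugate to it.

## 2. The setting

Let $H=\mathrm{SL}_n(\mathbb R)^a$ with $a\ge1$. Every lattice lies in a maximal one, so let $\Gamma$ be a maximal irreducible lattice. Margulis' arithmeticity theorem [Ma] and Rohlfs' criterion [BP, Prop. 1.4] provide:

- a totally real field $k$ of degree $m$ and a set $S$ of $a$ real places;
- a simply connected $k$-form $G$ of $\mathrm{SL}_n$ with $\prod_{v\in S}G(k_v)=H$, compact at the other real places;
- a coherent family of parahorics $P_v\subset G(k_v)$ such that $\Gamma$ is the normalizer in $H$ of $\Lambda=G(k)\cap\prod_vP_v$.

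The image of $\Gamma$ in the adjoint group $\overline G$ lies in $\overline G(k)$ and normalizes every $P_v$. The pair $(k,G)$ is an invariant of the commensurability class. Conversely, any such data define a lattice as a normalizer, and everything below applies to it whether or not it is maximal.

In the **inner case**, $G=\mathrm{SL}_1(B)$ for a central simple $k$-algebra $B$ of degree $n$. Since $n\ge3$, no real place is compact, so $m=a$. We put $l=k$ and $d=1$.

In the **outer case**, $G=\mathrm{SU}(B,\tau)$, where $B$ has degree $n$ over a quadratic extension $l$ of $k$ and $\tau$ is an involution of the second kind. The places of $S$ split in $l$ and the other real places become complex. Thus $l$ has signature $(2a,m-a)$. We put $d=D_l/D_k^2$.

A finite place is called *split* if $l=k$ or if it splits in $l$. Otherwise it is inert or ramified. We call $P_v$ *standard* if it is hyperspecial, or if $v$ is ramified, $G$ is quasi-split over $k_v$ and $P_v$ is special.

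## 3. Prasad's volume formula

Normalize the Haar measure $\mu$ so that the compact real form has volume $1$. By [Pr, Thm. 3.7],
$$\mu(H/\Lambda)=D_k^{(n^2-1)/2}\,d^{s/2}\,V_n^m\prod_ve(P_v),\qquad e(P_v)=\frac{q_v^{(\dim\overline M_v+\dim\overline{\mathcal M}_v)/2}}{\#\overline M_v(\mathbb F_{q_v})}.$$
Here $\overline M_v$ is the reductive quotient of $P_v$, and $\overline{\mathcal M}_v$ is that of a suitable standard parahoric of the quasi-split form. For fixed $v$, the number $e(P_v)$ is inversely proportional to the volume of $P_v$. In particular, $\mathrm{SL}_n(\mathbb Z)$ has covolume $V_nZ_n$.

Write $q=q_v$. For a standard parahoric, $e(P_v)$ equals
$$e_v=\prod_{i=2}^n(1-q^{-i})^{-1},\qquad \prod_{i=2}^n\big(1-(-q)^{-i}\big)^{-1},\qquad\prod_{1\le j\le n/2}(1-q^{-2j})^{-1},$$
according as $v$ is split, inert or ramified. The product $\mathcal E=\prod_ve_v$ exceeds $1$. It is $\zeta_k(2)\cdots\zeta_k(n)$ in the inner case, and $\zeta_k(2)L_{l/k}(3)\zeta_k(4)\cdots$, with $n-1$ factors, in the outer case. We set $\lambda_v=e(P_v)/e_v$.

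If $P_v$ is not standard, then [Pr, Prop. 2.10] gives
$$e(P_v)\ge \frac{q^{r+1}}{q+1},\tag{1}$$
where $r=n-1$ for $v$ unramified and $r=\lfloor n/2\rfloor$ for $v$ ramified.

If $v$ is split, then $G(k_v)=\mathrm{SL}_{n/c}(\mathfrak D)$ for a division algebra $\mathfrak D$ of index $c$. The type of a parahoric is a nonempty set of vertices of a cycle of length $n/c$. Suppose it consists of $t$ equally spaced vertices, and put $f=ct$. The reductive quotient is then the norm-one subgroup of $\mathrm{GL}_{n/f}(\mathbb F_{q^c})^t$, so $\lambda_v$ equals
$$\lambda(q;c,t)=q^{\frac{n^2}2(1-\frac1f)}\,\frac{\psi_n(q)}{\psi_{n/f}(q^c)^t}.\tag{2}$$
For $c=1$ this is the number of flags in $\mathbb F_q^n$ with $t$ equal steps.

## 4. An upper bound on the index

Let $A$ be the image of $\Gamma$ in the quotient of $\overline G(k)$ by the image of $G(k)$. By strong approximation, $A$ consists of the classes of those $g\in\overline G(k)$ that come from $H$ and preserve the type of every $P_v$. Taking the centre of $H$ into account gives
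$$[\Gamma:\Lambda]=\tilde n^{\,a-1}|A|.$$
This is Rohlfs' exact sequence [BP, Prop. 2.9].

At a split place, $\mathbb Z/n$ acts on the cycle of length $n/c$ by rotations. Let $f_v$ be the order of the stabilizer in $\mathbb Z/n$ of the type of $P_v$. At an inert place with $P_v$ not standard, let $f_v=\tilde n$. At all other places let $f_v=1$. We shall define homomorphisms $\kappa_v$ on $A$ with images of order at most $f_v$, and write $A_0$ for their common kernel. Then
$$\rho(\Gamma)\ \ge\ \frac{W}{|A_0|}\prod_v\frac{\lambda_v}{f_v},\qquad W=\frac{D_k^{(n^2-1)/2}\,d^{s/2}\,V_n^{m-a}\,\mathcal E}{Z_n^a\,\tilde n^{\,a-1}}.\tag{3}$$

### 4.1. The inner case

The class of $g\in B^\times$ is determined by $x=\mathrm{Nrd}(g)\in k^\times/k^{\times n}$. It comes from $H$ exactly when $n$ is odd or $x$ is totally positive. It rotates the types at $v$ by $\kappa_v=v(x)\bmod n$.

On $A_0$ we have $(x)=\mathfrak a^n$ for an ideal $\mathfrak a$. The classes with $\mathfrak a$ principal are represented by units, which are totally positive if $n$ is even. Hence
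$$|A_0|\le h_k\,n^{m-1}.\tag{4}$$

### 4.2. The outer case

An element of $\overline G(k)$ is represented by some $g\in B^\times$ with $\nu=g\tau(g)\in k^\times$. Put $x=\mathrm{Nrd}(g)$, so that $Nx=\nu^n$, where $N=N_{l/k}$. The class of $g$ is determined by the pair $(\nu,x)$ modulo the pairs $(Nz,z^n)$, $z\in l^\times$. The multiplier $\nu$ is positive at the real places outside $S$. For $n$ even, $g$ comes from $H$ exactly when $x$ is positive at the real places of $l$.

At a split place $v=w\bar w$, put $\kappa_v=w(x)\bmod n$. This is the rotation of types induced by $g$. At an inert place, put $\kappa_v=v(\nu)\bmod2$. This vanishes if $n$ is odd. It also vanishes on $A$ if $P_v$ is hyperspecial, since an element normalizing $P_v$ sends the corresponding lattice to a multiple of itself. At ramified places put $\kappa_v=0$.

On $A_0$ there is an ideal $\mathfrak a$ of $l$ with $(x)=\mathfrak a^n$ and $(\nu)=N\mathfrak a$. If $\mathfrak a$ is principal, we may take $\nu$ and $x$ to be units.

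Let $U_k^+$ be the group of units positive at the real places outside $S$. Put $u=[U_k^+:NU_l]\le2^m$ for $n$ even, and $u=1$ for $n$ odd. Then $\nu$ takes at most $u$ values modulo $NU_l$; for $n$ odd this follows from $\nu^n=Nx$.

The classes with $\nu\in NU_l$ have the form $(1,x)$, with $x$ in the group $U^1\cong\{\pm1\}\times\mathbb Z^a$ of norm-one units, taken modulo $n$-th powers. For $n$ even, $x=-1$ is excluded by positivity. Therefore
$$|A_0|\le h_l\,u\,n^a.\tag{5}$$

### 4.3. The local factors

**Lemma 3.** *Let $q=q_v$.*

- (a) *We have $\lambda_v\ge f_v$. If $P_v$ is not standard, the inequality is strict, except possibly when $n=3$ and $q=2$.*
- (b) *If $v$ is split and $f_v\ge f\ge2$, then $\lambda_v/f_v>\psi_\infty(q)\,q^{\frac{n^2}2(1-\frac1f)}/f$.*
- (c) *If $n$ is even, $v$ is ramified, $q$ is odd and $P_v$ is not standard, then $\lambda_v>2$.*

*Proof.* Let $v$ be split and write $f_v=ct$. The type of $P_v$ contains $t$ equally spaced vertices, so $\lambda_v\ge\lambda(q;c,t)$. The function $f\mapsto q^{\frac{n^2}2(1-\frac1f)}/f$ is strictly increasing on $[1,n]$, because $n\log q>2$. Together with (2), this proves (b).

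If $f_v=1$, then $\lambda_v$ is the index of $P_v$ in a hyperspecial parahoric. If $f_v\ge2$ and $n\ge4$, then (b) gives $\lambda_v/f_v>0.288\cdot2^4/2>1$. If $f_v=n=3$, we use
$$\lambda(q;3,1)=(q-1)(q^2-1),\qquad\lambda(q;1,3)=(q+1)(q^2+q+1).$$
This proves (a) at split places.

Now let $P_v$ be non-standard. If $v$ is inert, then $e_v\le(1-q^{-2})^{-1}$, and (1) gives $\lambda_v\ge q^{n-2}(q-1)$. If $v$ is ramified, (1) gives $\lambda_v\ge q-1$ for $n=3$. For $n\geq4$ it gives
$$\lambda_v\ge\frac{q^3}{q+1}\Big(1-\frac1{q^2-1}\Big),$$
which exceeds $1$, and exceeds $2$ when $q\ge3$. ∎

In the outer case, (3), (5) and Lemma 3 combine to
$$\rho(\Gamma)>R\cdot\frac{D_k^{(n^2-1)/2}\,d^{s/2}\,D_l^{-2}\,(V_n/V_3)^{m-a}}{(nZ_n)^a\,\tilde n^{\,a-1}\,u},\qquad R=\frac{D_l^2\,V_3^{m-a}}{h_l}.\tag{6}$$
The quantity $R$ does not depend on $n$. It is estimated in Lemma A.2.

## 5. Two families of unitary lattices

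In this section $a=1$, and either $(k,l)=(\mathbb Q,k_0)$ and $n\ge3$, or $(k,l)=(k_0,l_0)$ and $n=4$.

In both cases $h_l=1$, by Minkowski's bound. Exactly one finite place $\mathfrak p$ of $k$ ramifies in $l$, and its norm is $d=5$, respectively $d=11$. Let $\mathfrak P$ be the prime above it.

There is a unit $\eta$ of $l$ whose norm generates $U_k^+$ and is negative at the place of $S$. In the first case take $\eta=\varphi$. In the second take a root of $\eta^2=\eta+\varphi$, whose norm is $-\varphi$. Hence $u=1$.

**Proposition 4.** *In these cases $\rho(\Gamma)\ge\tilde nW/n$. For $n\ge4$, equality holds exactly when every $P_v$ is standard. Up to automorphism, there is one such lattice if $n$ is even and there are two if $n$ is odd.*

These are the lattices $\Gamma_U$ and $\Gamma_C$. For $k=\mathbb Q$ and $n\ge5$, the number $\tilde nW/n$ is $\beta_n$. For $k=k_0$ it is $\beta_4$, since
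$$V_4=\frac{12}{(2\pi)^9},\qquad L(2,\chi)=\frac{4\pi^2}{25\sqrt5},\qquad L(4,\chi)=\frac{8\pi^4}{375\sqrt5}.$$

*Proof.* Let $U^1_+$ be the infinite cyclic group of norm-one units that are positive at the real places. By §4.2, $A_0$ embeds in $U^1_+/(U^1_+)^n$. For $n$ odd, the inequality now follows from (3).

Let $n$ be even and let $P_{\mathfrak p}$ be standard. Then $P_{\mathfrak p}$ is the stabilizer of a lattice $L$ that is unimodular for a skew-hermitian form, and $L/\mathfrak PL$ is a symplectic space. A unitary element preserves the type of $P_{\mathfrak p}$ exactly when its determinant is that of a unitary element stabilizing $L$. Such determinants are $\equiv1\pmod{\mathfrak P}$, because the reduction is symplectic. They include every $z/\bar z$ with $z$ a local unit, and so every norm-one element $\equiv1\pmod{\mathfrak P}$.

The unit $\theta=-\eta/\bar\eta$ lies in $U^1_+$ and is $\equiv-1\pmod{\mathfrak P}$. Therefore $|A_0|\le n/2$. If instead $P_{\mathfrak p}$ is not standard, then $\lambda_{\mathfrak p}>2$ by Lemma 3(c). This proves the inequality. For $n\geq4$, Lemma 3(a) shows that equality forces every $P_v$ to be standard.

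Suppose conversely that every $P_v$ is standard. Then $G$ is quasi-split at all finite places, and by the Hasse principle this determines $G$. It is the special unitary group of the split hermitian form if $k=\mathbb Q$, and of $\sum_{i=1}^4x_i\bar x_i$ if $k=k_0$.

For $x\in U^1_+$, consider $\mathrm{diag}(x,1,\dots,1)$ in an orthogonal basis. It preserves the types at all unramified places. For $n$ odd it also preserves the type at $\mathfrak p$, where the local Dynkin diagram has no symmetry. For $n$ even it does so when $x\equiv1\pmod{\mathfrak P}$. Thus $|A|=n/\tilde n$, and equality holds.

It remains to count the lattices. By strong approximation, coherent families with the same types are conjugate under $G(k)$. The group $\overline G(k)$ permutes the standard types as follows.

- At a split place $(z)(\bar z)$, a unitary element of determinant $z/\bar z$ rotates the types by one step.
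- For $n$ even, let $(\varpi)$ be an inert place, with $\varpi$ positive outside $S$. By the Hasse principle there is a similitude with multiplier $\varpi$ and determinant $\varpi^{n/2}$. It exchanges the two hyperspecial types.

Neither element changes the types at other unramified places. For $n$ even, $\mathrm{diag}(\theta,1,\dots,1)$ exchanges the two special types at $\mathfrak p$, so there is a single orbit.

For $n$ odd, the two special types at $\mathfrak p$ give two orbits. An automorphism carrying one of the resulting lattices to the other would be defined over $k$. It would exchange these two types, which is impossible. ∎

## 6. The field $k$ is $\mathbb Q$, with one exception

**Proposition 5.** *Let $a=1$ and $k\neq\mathbb Q$. Then $\rho(\Gamma)>\beta_n$, unless $n=4$ and $(k,l)=(k_0,l_0)$.*

*Proof.* We are in the outer case with $m\ge2$. We apply (6), together with Lemmas A.1 and A.2.

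**The case $n=3$.** Here (6) gives $\rho>R\sqrt d/5.94$. Either $R>32.6$, or $R>15$ and $d=11$. In both cases $\rho>16/3$.

**The case $n=4$.** Here (6) gives
$$\rho>\frac{R\,D_l^{1/2}D_k^{5/2}\,(0.00384)^{m-1}}{8.57\cdot2^m},$$
while $\beta_4<15.5$.

- If $m\ge3$, insert $R>32.6$, $D_l\ge28037\cdot100^{m-3}$ and $D_k\ge49\cdot7^{m-3}$. This gives $\rho>19\cdot2^{m-3}$.
- If $m=2$ and $h_l>1$, insert $R>700$, $D_l\ge275$ and $D_k\ge5$. This gives $\rho>70$.
- If $m=2$, $h_l=1$ and $D_k\ge8$, then $D_l\ge448$ and $R>40.9$. This gives $\rho>17$.

There remains the case $k=k_0$, $h_l=1$. Then $U_k^+=\langle-\varphi\rangle$, so $u\le2$. For every $l$, the value $L_{l/k}(3)$ lies between $\zeta_k(3)^{-1}$ and $\zeta_k(3)<1.028$. Comparing (3) for $l$ with the equality in Proposition 4 for $l_0$, we get
$$\rho/\beta_4>0.473\,(d/11)^{5/2}/u .$$
This exceeds $1$ when $d\ge20$.

By fact (F3) of the appendix, the only other fields $l\ne l_0$ have $d=16$ and $d=19$. They are generated over $k_0$ by roots of $X^2-\varphi$ and $X^2-X+1-\varphi$. These roots are units of norm $-\varphi$ and $-\varphi^{-1}$. Hence $u=1$, and the bound again exceeds $1$.

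**The case $n\ge5$.** Put
$$(b,C)=\Big(\tfrac{n^2-1}4,\,1\Big)\ \text{ for $n$ odd},\qquad (b,C)=\Big(\tfrac{n^2-n-2}4,\,5^{(n-1)/2}\Big)\ \text{ for $n$ even}.$$
Then $D_k^{(n^2-1)/2}d^{s/2}/u\ge C\,D_l^b$. For $n$ even this uses $u\le2^m\le D_k$.

Insert $R>15$ and $D_l\ge275\cdot100^{m-2}$ in (6). Since $100^{b-2}\ge540^{n-3}$, the resulting bound is least at $m=2$. Thus
$$\rho>\frac{6.5\,C}n\,275^{b-2}\,540^{3-n}.$$
We compare this with $\tilde n5^{s/2}/n$, which exceeds $\beta_n$. For $n=5$ the two numbers are over $25000$ and exactly $15625$. For $n=6$ they are over $6\cdot10^5$ and under $26042$. On each parity class, the logarithm of their quotient is a quadratic polynomial in $n$ that increases for $n\ge5$. ∎

## 7. $G$ is an inner form, with one exception

**Proposition 6.** *Let $k=\mathbb Q$ and let $G$ be an outer form. Then $\rho(\Gamma)>\beta_n$, unless $n\ge5$ and $l=k_0$.*

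*Proof.* The field $l$ is real quadratic, of discriminant $d$. By Lemma A.1(a),
$$W=d^{s/2}\prod_{\substack{3\le i\le n\\ i\text{ odd}}}\frac{L_{l/\mathbb Q}(i)}{\zeta(i)}>0.625\,d^{s/2}.$$
If $d=5$, Proposition 4 gives $\rho>11$ for $n=3$ and $\rho>17$ for $n=4$.

Let $d\ge8$. By (F2) we have $h_lu\le\sqrt d$, so $\rho>0.625\,d^{(s-1)/2}/n$. This exceeds $13$ for $n=3$. It exceeds $22$ for $n=4$ and $d\ge12$. For $n=4$ and $d=8$ we have $h_l=u=1$, and so $\rho>28$. For $n\ge5$ we have $s\ge14$, and therefore
$$\rho/\beta_n>0.3125\,(d/5)^7d^{-1/2}>2 .\qquad∎$$

## 8. The parahorics of an inner form

**Proposition 7.** *Let $k=\mathbb Q$ and $G=\mathrm{SL}_1(B)$.*

- (a) *If $B$ is not split, then $\rho(\Gamma)>\beta_n$ for $n\ge4$. For $n=3$ we have $\rho(\Gamma)\ge16/3$, with equality exactly for $\Gamma_D$.*
- (b) *If $B$ is split and $\Gamma$ is not conjugate into $\mathrm{SL}_n(\mathbb Z)$, then $\rho(\Gamma)\ge\lambda(2;1,p)/p$, with equality exactly for $\Gamma_F$.*

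*The equality cases are understood up to automorphism.*

The bound in (b) is $7$ for $n=3$, $35/2$ for $n=4$, and $\alpha_n$ for $n\ge5$.

*Proof.* The algebra $B$ splits over $\mathbb R$, so every rational number is a reduced norm. We can therefore rotate the types at finitely many primes independently. Hence $|A|=\prod_qf_q$ and
$$\rho(\Gamma)=\prod_q\lambda_q/f_q .$$
It also follows that $\Gamma$ is determined, up to automorphism, by $B$ and the types up to rotation.

(a) At least two primes ramify in $B$, and each of them has $f_q\ge p$.

For $n=3$, a ramified prime contributes $(q-1)(q^2-1)/3$. This is $1$ for $q=2$, $16/3$ for $q=3$, and larger for other $q$. Any other non-hyperspecial $P_q$ contributes more than $1$. So $\rho\ge16/3$, with equality exactly when $B$ ramifies at $2$ and $3$ only and all other $P_q$ are hyperspecial. There are two such algebras. They are opposite, and so have isomorphic groups $G$.

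For $n\ge4$, Lemma 3(b) gives
$$\rho>0.04\cdot6^{n^2/4}\quad(n\text{ even}),\qquad\rho>\tfrac{0.16}9\cdot6^{n^2/3}\quad(n\text{ odd}).$$
For $n=4,5,6$ these bounds exceed $51$, $54000$ and $4\cdot10^5$, hence exceed $\beta_n$. On each parity class, their quotient by $\tilde n5^{s/2}/n$ increases with $n$.

(b) If every $f_q$ is $1$, then $\Gamma=\Lambda$. This group stabilizes a lattice in $\mathbb Q^n$, so it is conjugate into $\mathrm{SL}_n(\mathbb Z)$.

Hence some prime $q$ has $f=f_q>1$, and $\rho\ge\lambda(q;1,f)/f$. This number increases strictly with $q$, since $\lambda(q;1,f)$ is a nonconstant polynomial with nonnegative coefficients.

It also increases strictly with $f$. Indeed, $q^{\frac{n^2}2(1-\frac1f)}/f$ does. Moreover $-\frac1j\log\psi_j(q)$ is an average of a decreasing sequence, so it decreases with $j$, and thus $\psi_{n/f}(q)^{-f}$ increases with $f$.

Therefore $\rho\ge\lambda(2;1,p)/p$. Equality holds exactly when the type of $P_2$ consists of $p$ equally spaced vertices and all other $P_q$ are hyperspecial. This describes $\Gamma_F$.

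Finally, $\Gamma_F$ contains an element $w=2^{-1/p}g$ with $g$ rational. Since $\Lambda$ spans the matrix algebra, some element of $w\Lambda$ has nonzero, hence irrational, trace. So $\Gamma_F$ is not conjugate into $\mathrm{SL}_n(\mathbb Z)$. ∎

## 9. Irreducible lattices in products

We prove Theorem 2(1). We may assume that $\Gamma$ is maximal. By Lemma A.1(d), $\delta_n$ is smaller than
$$\delta_n'=0.31\cdot5^{(n^2-1)/2}/n.$$

### 9.1. The inner case

Here $m=a\ge2$. If $k=k_0$, then §4.1 gives $|A_0|\le n/\tilde n$, and (3) becomes $\rho\ge\delta_n$. Every $q_v$ is at least $4$, so by Lemma 3(a) equality forces every $P_v$ to be hyperspecial. Then $B$ splits. Since $h_k=1$, the group $\Lambda$ is conjugate to $\mathrm{SL}_n(\mathbb Z[\varphi])$ under $\mathrm{GL}_n(k)$. Conversely, for this group the matrices $\mathrm{diag}(x,1,\dots,1)$, with $x$ a totally positive unit, give $|A|=n/\tilde n$.

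For any other $k$, (3) and (4) give
$$\rho>\frac{D_k^{(n^2-1)/2}}{2.3^m\,(2n)^{m-1}\,h_k}.$$

- If $m=2$, then $D_k\ge8$ and $h_k\le\sqrt{D_k}/2$. So $\rho>8^{(n^2-2)/2}/(5.3\,n)$.
- If $m\ge3$, then $h_k<2D_k$ by (F2), and $D_k\ge49\cdot7^{m-3}$. The bound is least at $m=3$, so $\rho>49^{(n^2-3)/2}/(98\,n^2)$.

At $n=3$ these two bounds exceed $91$ and $133$, while $\delta_3'<65$. Their quotients by $\delta_n'$ increase with $n$.

### 9.2. The outer case

Lemma A.2 gives $R>10^5(5\cdot10^4)^{a-2}$. For $n=3$, (6) yields $\rho>R/5.94^a>2800$.

For $n\ge4$, put $b=(n^2-n-2)/4\le s/2$. Then (6) yields
$$\rho>2R\,(4.6n)^{-a}\,D_l^{\,b-2}\,D_k^{(n+1)/2}\,2^{-m}\,540^{(3-n)(m-a)}.$$
Insert the bound on $R$, together with $D_l\ge358\cdot177^{m-2}$ and $D_k\ge5\cdot7^{m-2}$. The result increases with $a$. It also increases with $m$, because $177^{b-2}7^{(n+1)/2}>2\cdot540^{n-3}$. Taking $m=a=2$, we find
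$$\rho>2300\,n^{-2}\,358^{b-2}\,5^{(n+1)/2}.$$
At $n=4$ this exceeds $1.5\cdot10^5$, while $\delta'_4<1.4\cdot10^4$. The quotient increases with $n$. This proves Theorem 2(1). ∎

## 10. Conclusion

We need one fact about subgroups of $\mathrm{SL}_n(\mathbb Z)$. It is presumably well known.

**Lemma 8.** *Let $n\ge3$. A proper subgroup of $\mathrm{SL}_n(\mathbb Z)$ has index at least $2^n-1$ if $n\ne4$, and at least $8$ if $n=4$. Up to automorphism, equality holds only for $\Gamma_0(2)$, respectively $\Gamma_A$.*

*Proof.* It suffices to consider a maximal subgroup of index at most $2^n-1$. By the congruence subgroup property [BMS], it comes from a maximal subgroup $M$ of some $\mathrm{SL}_n(\mathbb Z/N)$. Let $K$ be the solvable kernel of the map from this group to $\prod_{q\mid N}\mathrm{PSL}_n(\mathbb F_q)$.

If $M$ does not contain $K$, then $M$ complements a chief factor inside $K$, and the index of $M$ is the order of that factor. The factor cannot be central, since $\mathrm{SL}_n(\mathbb Z)$ is perfect. So it is $\mathfrak{sl}_n(\mathbb F_q)$ modulo scalars, whose order is at least $2^{n^2-2}$. This is too large.

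Thus $M$ contains $K$. The simple groups $\mathrm{PSL}_n(\mathbb F_q)$ are pairwise non-isomorphic, so $M$ comes from one of them. The least index of a proper subgroup of $\mathrm{PSL}_n(\mathbb F_q)$ is $(q^n-1)/(q-1)$, except for $\mathrm{SL}_4(\mathbb F_2)\cong A_8$, where it is $8$ [KL, Thm. 5.2.2]. The subgroups of index $8$ in $A_8$ are the conjugates of $A_7$.

A subgroup of index $2^n-1$ in $\mathrm{SL}_n(\mathbb F_2)$ contains a Sylow $2$-subgroup, which is a Borel subgroup. It is therefore parabolic, and its index shows that it stabilizes a line or a hyperplane. These two cases are exchanged by $g\mapsto{}^tg^{-1}$. ∎

*Proof of Theorem 1.* Let $\Gamma$ be a maximal lattice containing the given one.

If $(k,G)\ne(\mathbb Q,\mathrm{SL}_n)$, then Propositions 4–7 give $\rho(\Gamma)\ge\beta_n$. Equality holds exactly for $\Gamma_D$, $\Gamma_C$ or $\Gamma_U$, according as $n=3$, $n=4$ or $n\ge5$. If $(k,G)=(\mathbb Q,\mathrm{SL}_n)$, then $\Gamma$ is commensurable with a conjugate of $\mathrm{SL}_n(\mathbb Z)$. This proves (3) and its equality cases.

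By Proposition 7(b), a lattice that is not conjugate into $\mathrm{SL}_n(\mathbb Z)$ satisfies $\rho\ge\min(\beta_n,\rho(\Gamma_F))$. We have $\beta_3<7$ and $\beta_4<35/2$. For $n\ge5$ we have $\rho(\Gamma_F)=\alpha_n<\beta_n$, by Lemma A.1(c). This proves (2) and its equality cases.

Statement (1) and its equality cases follow from (2) and Lemma 8, because $\alpha_3<7$, $8<\alpha_4$, and $2^n-1<\alpha_n$ for $n\ge5$. ∎

*Proof of Theorem 2(2).* A lattice $\Gamma$ has a subgroup of finite index that is a product of irreducible lattices, one for each block $J$ of a partition of the factors [Ra, Ch. V]. Its projections $\Gamma_J$ to the blocks are irreducible lattices, and $\rho(\Gamma)\ge\prod_J\rho(\Gamma_J)$. By arithmeticity, $n_i$ has a constant value $n$ on each block.

Every $\rho(\Gamma_J)$ is at least $1$, and $\rho(\Gamma_J)\ge\delta_n>\beta_n$ if $|J|\ge2$. So below any of the three bounds, all blocks are singletons. Statements (2) and (3) then follow from Theorem 1.

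If $\rho(\Gamma)<\min_i\gamma_{n_i}$, we may thus assume that $\Gamma\subset\prod_i\mathrm{SL}_{n_i}(\mathbb Z)$. Its intersection with the $i$-th factor has index less than $\gamma_{n_i}$ in that factor, so it is the whole factor. This proves (1).

For optimality, replace one factor $\mathrm{SL}_{n_i}(\mathbb Z)$ by an extremal lattice from Theorem 1. ∎

## Appendix A. Bounds for sections 6 through 10

**Lemma A.1.**

- (a) *$3Z_3<5.94$, $4Z_4<8.57$, $Z_n<2.3$, and $\prod_{i\ge3\text{ odd}}\zeta(i)^2<1.6$.*
- (b) *$1/V_3<4896.4$, $V_4/V_3>0.00384$, and $V_n/V_3\ge540^{3-n}$.*
- (c) *$14.6<\beta_4<15.5$. For $n\ge5$ we have $0.625\,\tilde n5^{s/2}/n<\beta_n<\tilde n5^{s/2}/n$ and $2^n-1<2^{n^2/4-1}\le\alpha_n<\beta_n$.*
- (d) *$\beta_n<\delta_n<0.31\cdot5^{(n^2-1)/2}/n$ for all $n\geq3$.*

*Proof.* Parts (a) and (b) are direct evaluations. The tails in (a) are controlled by $\zeta(i)-1\le3\cdot2^{-i}$. For (b), note that $i!/(2\pi)^{i+1}$ is least at $i=6$, where it exceeds $1/540$.

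Any quadratic $L$-value $L(i)$ over a field $k$ lies between $\zeta_k(i)^{-1}$ and $\zeta_k(i)$. This gives the bounds on $\beta_n$, using $\beta_4=15.047\ldots\cdot L_{l_0/k_0}(3)$ and $\zeta_{k_0}(3)<1.028$.

The flag count $\lambda(2;1,p)$ is at least $2^{\frac{n^2}2(1-\frac1p)}$, so $\alpha_n\ge2^{n^2/4-1}$. In the other direction, $\alpha_n<0.1\cdot2^{n(n+1)/2}$ for odd $n\ge5$, and $\alpha_n<2^{n^2/4+1}$ for even $n$. At $n=5$ and $n=6$ these bounds are below $3277$ and equal to $1024$, while the lower bounds for $\beta_n$ exceed $9765$ and $16276$. On each parity class the quotient increases with $n$.

For (d), we have $L(2,\chi)L(3,\chi)/(\zeta(2)\zeta(3))<0.31$ and $\delta_n>5^{(n^2-1)/2}/(5.3\,n)$. Now compare with (c). ∎

We use the following published facts.

**(F1)** [Od, Table 4] A number field of signature $(r_1,r_2)$ satisfies
$$D>25.465^{r_1}\,13.316^{2r_2}\,e^{-7.0667}\qquad\text{and}\qquad D>60.015^{r_1}\,22.210^{2r_2}\,e^{-80.001}.$$

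**(F2)** Every number field $F$ satisfies $h_F\le100(\pi/12)^{[F:\mathbb Q]}D_F$ [BP, §6]. A real quadratic field satisfies $h_F\le\sqrt{D_F}/2$ [Le].

**(F3)** [Go, Po, JR] Totally real cubic fields have $D\ge49$. Fields of signature $(2,2)$ have $D\ge28037$. There are seven fields of signature $(2,1)$ with $D<500$, one for each of $D=275,283,331,400,448,475,491$.

**Lemma A.2.** *Let $k$ be totally real of degree $m\ge2$. Then $D_k\ge5\cdot7^{m-2}$, and $D_k\ge49\cdot7^{m-3}$ if $m\geq3$. Let $l$ be a quadratic extension of $k$ of signature $(2a,m-a)$, and put $R=D_l^2V_3^{m-a}/h_l$.*

- (a) *If $a=1$, then $D_l\ge275\cdot100^{m-2}$, and $D_l\ge28037\cdot100^{m-3}$ if $m\ge3$. Moreover $R>32.6$, unless $D_l=275$, in which case $R>15$. If $h_l>1$, then $R>700$.*
- (b) *If $a\ge2$, then $D_l\ge358\cdot177^{m-2}$ and $R>10^5(5\cdot10^4)^{a-2}$.*

*Proof.* The discriminant bounds follow from (F3) and the first inequality of (F1).

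Put $h=h_l$. The Hilbert class field of $l$ has discriminant $D_l^h$ and signature $(2ah,(m-a)h)$. Applying the first inequality of (F1) to it gives
$$R>\frac{e^{-14.1334/h}}h\,(4.2\cdot10^5)^a\,6.42^{\,m-a}.\tag{7}$$
The first factor is unimodal in $h$. It exceeds $7.2\cdot10^{-7}$ for $1\le h\le1000$, and $4.2\cdot10^{-4}$ for $2\le h\le1000$.

If $h>1000$, apply the second inequality of (F1) to the Hilbert class field, and (F2) to $l$. This gives
$$R\ge\frac{D_l}{100}\Big(\frac{12}\pi\Big)^{2m}V_3^{m-a}>0.0092\cdot52500^{a}\cdot1.46^{\,m-a}.\tag{8}$$
Inequalities (7) and (8) prove (b), and they prove (a) when $h>1$.

Let $a=h=1$. For $m\ge4$, (7) gives $R>79$. For $m=3$, (F3) gives $R\ge28037^2V_3^2>32.6$. For $m=2$, the integer $D_l$ is divisible by $D_k^2$, so by (F3) either $D_l=275$ or $D_l\ge400$. These give $R>15$ and $R>32.6$ respectively. ∎
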